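\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\den}{den}
\newcommand{\Bun}{\mathscr{B}un}
\newcommand{\Coh}{\mathscr{C}oh}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cO}{\mathcal{O}}

\title[Uniqueness of compact moduli of sheaves on a curve]
{A short proof of the uniqueness of compact\\ moduli of sheaves on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

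\begin{document}

\begin{abstract}
Fernandez Herrero, Wei{\ss}mann and Zhang proved that, among coherent sheaves of
fixed degree and fixed positive rank on a curve, the semistable bundles form the
unique nonempty open substack with a universally closed adequate moduli space.
We give a short proof, based on Farey fractions and semicontinuity. It is the
same in every characteristic, uses neither Lange's conjecture nor any
stratification, and also covers genus one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$, of any characteristic, and a smooth
connected projective curve $C$ over $k$ of genus $g\geq 1$. For $r>0$, the stack
$\Coh_r^d$ of coherent sheaves on $C$ with rank $r$ and degree $d$ is too large
to have a moduli space. Its open substack $\Bun_r^{d,ss}$ of semistable bundles
has a projective one, whose construction goes back to Mumford and Seshadri.
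Could a different open substack also have a compact moduli space? For $g\geq2$,
Fernandez Herrero, Wei{\ss}mann and Zhang showed that it cannot
\cite[Thm.~1.1]{FHWZ}. The purpose of this paper is to prove their theorem more
simply.

\begin{theorem}\label{thm:main}
Let $r>0$ and $d$ be integers. A nonempty open substack $\sU\subset\Coh_r^d$ has
an adequate moduli space that is universally closed over $k$ if and only if
$\sU=\Bun_r^{d,ss}$.
\end{theorem}

Adequate moduli spaces are those of \cite[Def.~5.1.1]{Alp}. As in \cite{FHWZ},
they are algebraic spaces on which no separatedness is imposed.

\begin{remark}
The genus enters our argument only through one Riemann--Roch estimate, which is
why the case $g=1$ comes for free.
\end{remark}

The proof in \cite{FHWZ}, the only earlier one known to us, first excludes
sheaves with torsion, then excludes unstable bundles, and finally shows that no
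semistable bundle is missing. We keep this plan. We also take from that paper the
ideas of contradicting the reductivity of automorphism groups at closed points,
and of degenerating to powers of a stable bundle of coprime rank and degree. The
simplification lies in how the steps are carried out.
\begin{itemize}
\item Nonzero maps between stable bundles of prescribed slopes are obtained in
\cite{FHWZ} from the solution of Lange's conjecture \cite{RT}, combined in
positive characteristic with a lift of the curve and relative moduli spaces. Here
they come from a direct induction, Theorem~\ref{thm:intro-farey} below.
\item The second step of \cite{FHWZ} uses the Harder--Narasimhan stratification
and the components of a stack of parabolic reductions. The third uses the Luna
stratification and a comparison of stabilizers over a valuation ring. Here both
are applications of one semicontinuity statement, Lemma~\ref{lem:transfer}.
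\item The classification of sheaves with reductive automorphism group
\cite[\S2]{FHWZ} is not needed. An observation on square-zero ideals,
Lemma~\ref{lem:closed}, suffices.
\end{itemize}
No result of \cite{FHWZ} is assumed. The idea behind Lemma~\ref{lem:transfer},
namely to project a closed subset of the product of $\sU$ with a parameter space,
also appears in \cite{Zha}. There it is applied to families of point closures, to
show that a stack of finite type has finitely many universally closed open
substacks.

The bundles to which we degenerate are provided by the following result.

\begin{theorem}[= Theorem~\ref{thm:farey}]\label{thm:intro-farey}
There are stable bundles $S_\alpha$ on $C$, one for each $\alpha\in\mathbb{Q}$,
such that $S_\alpha$ has slope $\alpha$ and coprime rank and degree, and
$\Hom(S_\alpha,S_\beta)\neq0$ whenever $\alpha\leq\beta$.
\end{theorem}

They are built as non-split extensions between Farey neighbours. The stability of
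such extensions is a classical observation, see Ramanan \cite{Ram}. Liu and Ma
\cite[\S2]{LM} use it to construct chains of inclusions of stable bundles on
complex curves of positive genus. We include the short proof.

\section*{Notation and conventions}

We write $\hom(A,B)=\dim_k\Hom(A,B)$. For a nonzero vector bundle $E$ we put
$\mu(E)=\deg E/\rk E$. The largest slope of a nonzero subsheaf of $E$ is
$\mu_{\max}(E)$, and the smallest slope of a nonzero quotient bundle is
$\mu_{\min}(E)$. These are the slopes of the first and last Harder--Narasimhan
factors of $E$.

We use the elementary properties of stability freely \cite[Ch.~1]{HL}. A nonzero
map $A\to B$ of stable bundles with $\mu(A)\geq\mu(B)$ is an isomorphism, and
$\End(A)=k$. The semistable bundles of a given slope, together with $0$, form an
abelian category of finite length whose simple objects are the stable bundles.
The direct sum $\gr E$ of the Jordan--H\"older factors of a semistable bundle $E$
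is a specialization of $E$, as one sees by scaling extension classes to zero.

The algebraic stack $\Coh_r^d$ is locally of finite type over $k$ and has affine
diagonal. In particular, its open substacks are determined by their $k$-points.
We quote three general results.
\begin{itemize}
\item[(A)] Let $\sU\subset\Coh_r^d$ be open and let $\sU\to U$ be an adequate
moduli space. This morphism is quasi-compact and universally closed, and the
automorphism group of each closed $k$-point of $\sU$ is geometrically reductive
\cite[Def.~5.1.1, Thm.~5.3.1, Prop.~9.3.4]{Alp}. A smooth affine geometrically
reductive group has trivial unipotent radical \cite{NM}.
\item[(B)] For $r>0$, the open substack $\Bun_r^d\subset\Coh_r^d$ of vector
bundles is smooth and irreducible \cite[Appx.~A]{Hof}. Hence so is any finite
product of such stacks.
\item[(C)] The substack $\Bun_r^{d,ss}$ is open and has a projective adequate
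moduli space $\pi\colon\Bun_r^{d,ss}\to M_r^d$. The map $\pi$ is surjective, and
two $k$-points $E,F$ have the same image if and only if $\gr E\cong\gr F$. This
is the GIT construction, see \cite{Ses} or \cite[Thm.~0.2]{Lan}, combined with
\cite[Thm.~9.1.4]{Alp}.
\end{itemize}

\section{Stable bundles indexed by rational numbers}

In this section we construct the bundles $S_\alpha$.

\subsection{Farey neighbours}

Let $\den(\alpha)\geq1$ be the denominator of $\alpha\in\mathbb{Q}$ in lowest
terms. Suppose that $\alpha=a/b$ with $b=\den(\alpha)\geq2$. There are unique
integers $a',b'$ with $0<b'<b$ and $ab'-a'b=1$. Put $a''=a-a'$ and $b''=b-b'$.
Then $a''b'-a'b''=1$, and
\[
\alpha^-:=a'/b'\;<\;\alpha\;<\;\alpha^+:=a''/b''.
\]
Both new fractions are in lowest terms and have denominator less than $b$.

\begin{lemma}\label{lem:farey}
The only rational number with denominator at most $b$ in the open interval
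$(\alpha^-,\alpha^+)$ is $\alpha$.
\end{lemma}

\begin{proof}
Let $x/y$ lie in this interval, with $0<y\leq b$. Then $s=a''y-b''x$ and
$t=b'x-a'y$ are positive integers, and $(x,y)=s(a',b')+t(a'',b'')$. Since
$y\leq b'+b''$, we get $s=t=1$.
\end{proof}

\subsection{Construction of the bundles}

\begin{theorem}\label{thm:farey}
There are stable bundles $S_\alpha$, $\alpha\in\mathbb{Q}$, of slope $\alpha$ and
rank $\den(\alpha)$, such that $\Hom(S_\alpha,S_\beta)\neq0$ whenever
$\alpha\leq\beta$.
\end{theorem}

\begin{proof}
We define $S_\alpha$ by induction on $b=\den(\alpha)$. Fix $p\in C(k)$ and put
$S_\alpha=\cO_C(\alpha p)$ for $\alpha\in\mathbb{Z}$. If $b\geq2$, Riemann--Roch
gives
\[
\chi(S_{\alpha^+}^\vee\otimes S_{\alpha^-})=b'b''(1-g)-1<0,
\]
so we can choose a non-split extension
\begin{equation}\label{eq:ext}
0\to S_{\alpha^-}\to S_\alpha\to S_{\alpha^+}\to0.
\end{equation}
Its middle term has rank $b$ and degree $a$.

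Suppose that $S_\alpha$ is not stable, and let $N\subset S_\alpha$ be a nonzero
subbundle of least rank with $\mu(N)\geq\alpha$. Then $N$ is stable and
$\rk N<b$. Lemma~\ref{lem:farey} gives $\mu(N)\geq\alpha^+$. In particular $N$ is
not contained in the stable bundle $S_{\alpha^-}$. So the map $N\to S_{\alpha^+}$
is nonzero, hence an isomorphism. This splits \eqref{eq:ext}, a contradiction.

We prove that $\Hom(S_\alpha,S_\beta)\neq0$ by induction on
$\den(\alpha)+\den(\beta)$. This is clear if $\alpha=\beta$ or if both are
integers, so assume that neither holds. If $\den(\alpha)\geq\den(\beta)$, then
$\alpha^+\leq\beta$ by Lemma~\ref{lem:farey}. By induction there is a nonzero map
$S_{\alpha^+}\to S_\beta$, which we compose with the surjection
$S_\alpha\to S_{\alpha^+}$. If $\den(\alpha)<\den(\beta)$, then
$\alpha\leq\beta^-$ by the same lemma, and we compose a nonzero map
$S_\alpha\to S_{\beta^-}$ with the injection $S_{\beta^-}\to S_\beta$.
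\end{proof}

Note that every stack $\Bun_r^d$ with $r>0$ contains a power of $S_{d/r}$, namely
the semistable bundle $S_{d/r}^{\oplus\gcd(r,d)}$.

\section{Open substacks with a universally closed moduli space}

The ``if'' part of Theorem~\ref{thm:main} is (C). For the converse, we fix
throughout this section a nonempty open substack $\sU\subset\Coh_r^d$, $r>0$,
with a universally closed adequate moduli space $U$. The argument runs as
follows.
\begin{itemize}
\item In \S\ref{sec:torsion} we record a property of the closed points of $\sU$,
which excludes torsion.
\item In \S\ref{sec:transfer} we turn universal closedness into a statement about
homomorphisms.
\item In \S\ref{sec:unstable} we apply that statement to exclude unstable
bundles. In \S\ref{sec:all} we apply it again to find every polystable bundle in
$\sU$.
\end{itemize}

A universally closed algebraic space over $k$ is quasi-compact
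\cite[Tag~04XW]{SP}. By (A), it follows that $\sU$ is of finite type and
universally closed over $k$. In particular, each nonempty closed subset of
$|\sU|$ contains a $k$-point that is closed in $\sU$. Below, \emph{closed point}
always means such a $k$-point.

\subsection{Excluding torsion}\label{sec:torsion}

\begin{lemma}\label{lem:closed}
Let $F$ be a closed point of $\sU$ and let $0\neq\phi\in\End(F)$. Then
$\phi\psi\phi\neq0$ for some $\psi\in\End(F)$.
\end{lemma}

\begin{proof}
Otherwise the two-sided ideal $I\neq0$ generated by $\phi$ satisfies $I^2=0$.
Then $1+I$ is a closed normal subgroup of $\Aut(F)$, isomorphic to the additive
group of the vector space $I$. The affine group $\Aut(F)$ is smooth, being open
in $\End(F)$, so this contradicts (A).
\end{proof}

\begin{proposition}\label{prop:bundles}
We have $\sU\subset\Bun_r^d$.
\end{proposition}

\begin{proof}
If not, the closed subset $|\sU|\setminus|\Bun_r^d|$ contains a closed point $F$.
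Its torsion subsheaf $Q$ is nonzero, and $F/Q$ is a nonzero bundle because $r>0$.
So there is a nonzero map $F/Q\to Q$, which gives a nonzero endomorphism $\phi$
of $F$. Every $\psi\in\End(F)$ preserves $Q$, whence $\phi\psi\phi=0$. This
contradicts Lemma~\ref{lem:closed}.
\end{proof}

\subsection{From general bundles to all bundles}\label{sec:transfer}

Consider a product $\sT=\prod_{j=1}^n\Bun_{r_j}^{d_j}$ with all $r_j>0$. We say
that a property holds for a \emph{general} tuple $(A_1,\dots,A_n)\in\sT(k)$ if it
holds for all $k$-points of some nonempty open substack of $\sT$.

\begin{lemma}\label{lem:transfer}
Fix integers $a_j,b_j\geq0$. Suppose that for a general tuple $(A_j)\in\sT(k)$
there is some $F\in\sU(k)$ with
\begin{equation}\label{eq:hom}
\hom(A_j,F)\geq a_j\quad\text{and}\quad\hom(F,A_j)\geq b_j
\qquad(1\leq j\leq n).
\end{equation}
Then for every tuple $(A_j)\in\sT(k)$ there is a closed point $F$ of $\sU$
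satisfying \eqref{eq:hom}.
\end{lemma}

\begin{proof}
All the sheaves involved are bundles, by Proposition~\ref{prop:bundles}. By
semicontinuity of $h^0$, the inequalities \eqref{eq:hom} define a closed subset
$Z\subset|\sU\times\sT|$. Its image in $|\sT|$ is closed because $\sU$ is
universally closed, and dense by the hypothesis and (B). So $Z$ surjects onto
$|\sT|$. The fibre of $Z$ over any $k$-point of $\sT$ is therefore a nonempty
closed subset of $|\sU|$, and it contains a closed point.
\end{proof}

One way to meet the hypothesis is to deform the factors of a filtration. The
argument is standard, compare \cite[Appx.~A]{Hof}.

\begin{lemma}\label{lem:deform}
Suppose that $E\in\sU(k)$ has a filtration $0=E_0\subset\dots\subset E_n=E$ with
$(E_j/E_{j-1})_j\in\sT(k)$. Then a general tuple in $\sT(k)$ is the tuple of
successive quotients of a filtration of some $F\in\sU(k)$.
\end{lemma}

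\begin{proof}
Choose a smooth morphism $T\to\sT$ from an affine scheme of finite type, with a
point $t\in T(k)$ over $(E_j/E_{j-1})_j$. Let
$\mathcal{A}_1,\dots,\mathcal{A}_n$ be the corresponding bundles on $C\times T$.
Since the separated scheme $C\times T$ is a union of two affine opens, coherent
sheaves on it have no $H^2$. Hence the restriction
$H^1(C\times T,\mathcal{H})\to H^1(C,\mathcal{H}_t)$ is surjective for every
bundle $\mathcal{H}$.

Starting from $\mathcal{E}_0=0$ and taking
$\mathcal{H}=\mathcal{A}_j^\vee\otimes\mathcal{E}_{j-1}$, we obtain successively
extensions
\[
0\to\mathcal{E}_{j-1}\to\mathcal{E}_j\to\mathcal{A}_j\to0
\]
that restrict over $t$ to $0\to E_{j-1}\to E_j\to E_j/E_{j-1}\to0$. The locus
$T^\circ\subset T$ where the fibre of $\mathcal{E}_n$ lies in $\sU$ is open and
contains $t$. By smoothness its image in $\sT$ is open, and every $k$-point of
that image lifts to $T^\circ(k)$.
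\end{proof}

\subsection{Excluding unstable bundles}\label{sec:unstable}

\begin{proposition}\label{prop:semistable}
We have $\sU\subset\Bun_r^{d,ss}$.
\end{proposition}

\begin{proof}
As $\sU$ is of finite type, there is an integer $c$ such that $F(cp)$ and
$F^\vee(cp)$ are globally generated for all $F\in\sU(k)$. Thus $\mu_{\min}(F)$
and $\mu_{\max}(F)$ lie in $[-c,c]$. They have denominator at most $r$, so we can
choose $E\in\sU(k)$ maximizing $\mu_{\max}-\mu_{\min}$. Put
$\alpha=\mu_{\min}(E)$ and $\beta=\mu_{\max}(E)$. We must show that
$\alpha=\beta$.

Suppose that $\alpha<\beta$. Apply Lemma~\ref{lem:deform} to the
Harder--Narasimhan filtration of $E$, which has length $n\geq2$. For a general
tuple $(A_j)$ we obtain $F\in\sU(k)$ with
\[
\hom(A_1,F)\geq1\quad\text{and}\quad\hom(F,A_n)\geq1.
\]
Now use Lemma~\ref{lem:transfer} at a tuple in which $A_1$ is a power of
$S_\beta$ and $A_n$ is a power of $S_\alpha$. It yields a closed point $F$ of
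$\sU$ with nonzero maps $i\colon S_\beta\to F$ and $q\colon F\to S_\alpha$. We
have
\[
\mu_{\min}(F)\leq\mu(\im q)\leq\alpha
\qquad\text{and}\qquad
\beta\leq\mu(\im i)\leq\mu_{\max}(F).
\]
By the choice of $E$, all four inequalities are equalities. Since $S_\alpha$ and
$S_\beta$ are stable, it follows that $q$ is surjective and $i$ is injective.

Theorem~\ref{thm:farey} provides a nonzero map $u\colon S_\alpha\to S_\beta$, and
then $\phi=iuq$ is a nonzero endomorphism of $F$. For every $\psi\in\End(F)$ we
have $q\psi i\in\Hom(S_\beta,S_\alpha)=0$, and so $\phi\psi\phi=0$. This
contradicts Lemma~\ref{lem:closed}.
\end{proof}

\subsection{Recovering the semistable locus}\label{sec:all}

Put $S=S_{d/r}$ and $m=\gcd(r,d)$. We first find one particular bundle in $\sU$,
following the idea of \cite[Cor.~2.5 and Prop.~3.18]{FHWZ}.

\begin{lemma}\label{lem:power}
The bundle $S^{\oplus m}$ lies in $\sU$.
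\end{lemma}

\begin{proof}
By Proposition~\ref{prop:semistable}, $\pi$ restricts to a map $\sU\to M_r^d$. It
is dominant by (B) and (C). Its image is closed, because $\sU$ is universally
closed and $M_r^d$ is separated. So its fibre over $\pi(S^{\oplus m})$ is
nonempty and contains a closed point $F$ of $\sU$. By (C),
$\gr F\cong S^{\oplus m}$.

Write $F=S^{\oplus l}\oplus F'$ with $l$ maximal, and suppose that $F'\neq0$. The
bundle $F'$ is semistable with all Jordan--H\"older factors isomorphic to $S$.
Hence there are an injection $i\colon S\to F'$ and a surjection
$q\colon F'\to S$. Lemma~\ref{lem:closed}, applied to $\phi=0\oplus iq$, gives an
endomorphism of $F$ whose component $\psi'\colon F'\to F'$ satisfies
$q\psi'i\neq0$. As $\End(S)=k$, the injection $i$ splits, contrary to the
maximality of $l$. Therefore $F\cong S^{\oplus m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
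By Proposition~\ref{prop:semistable}, it remains to show that every
$E\in\Bun_r^{d,ss}(k)$ lies in $\sU$. Since $\sU$ is open and $E$ specializes to
$P=\gr E$, it suffices to treat $P$. Write $P=\bigoplus_{j=1}^nP_j^{\oplus a_j}$
with pairwise non-isomorphic stable bundles $P_j$ of slope $d/r$, and consider
the morphism
\[
\sT=\prod_{j=1}^n\Bun_{\rk P_j}^{\deg P_j}\longrightarrow\Bun_r^d,
\qquad(A_j)\longmapsto\bigoplus_{j=1}^nA_j^{\oplus a_j}.
\]
The preimage of $\sU$ is open. By Lemma~\ref{lem:power}, it contains the tuple in
which each $A_j$ is a power of $S$. So for a general tuple, the bundle
$F=\bigoplus_jA_j^{\oplus a_j}$ lies in $\sU$, and it satisfies
$\hom(A_j,F)\geq a_j$ for all $j$. Lemma~\ref{lem:transfer}, used at the tuple
$(P_j)$, now gives $F\in\sU(k)$ with
\[
\hom(P_j,F)\geq a_j\qquad(1\leq j\leq n).
\]

This $F$ is semistable by Proposition~\ref{prop:semistable}. The evaluation map
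\[
e\colon\bigoplus_{j=1}^nP_j\otimes_k\Hom(P_j,F)\longrightarrow F
\]
is injective. Indeed, a nonzero kernel would be semistable of slope $d/r$, so it
would contain a stable bundle of that slope, necessarily one of the $P_j$. This
is impossible, because $\Hom(P_j,e)$ is bijective. It follows that $P$ embeds in
$F$. The two bundles have the same rank and degree, so $P\cong F$ lies in $\sU$.
\end{proof}

\end{document}
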